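\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Value of Waiting in Dynamic Sparse Heterogeneous\\ Kidney Exchange Pools}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kidney exchange program can arrange more transplants by letting pairs accumulate before it matches them. For a pool of $n$ arriving pairs, some easy and some hard to match, Ashlagi, Jaillet and Manshadi showed that 2-way matching in chunks of size $S$ gains $o(n)$ transplants over online matching when $S=n^{1-\epsilon}$, and $\Theta(n)$ when $S$ is linear in $n$. We determine the gain asymptotically for every $S\to\infty$. It equals $\kappa S+O(1+S^2/n)$ for an explicit $\kappa>0$, and it follows an explicit curve when $S$ is linear. We then optimize over all policies, myopic or not. For $\log n\ll S\ll n$, the largest gain possible with delay at most $S$ is $(2+o(1))\kappa S$, and a rolling window attains it. We also find the best rate at which average waiting time can be traded for transplants. Finally, in homogeneous pools with edge probability $q$, the gain of chunk matching has order $\min\{S,1/q\}$.
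\end{abstract}

\section{Introduction}

A kidney patient whose willing donor is incompatible can still receive a transplant by swapping donors with another such pair. Pairs register with a clearinghouse one by one, and many of the patients are highly sensitized, so that very few donors suit them. A clearinghouse that postpones its decisions has more swaps to choose from, but its patients stay longer on dialysis. To weigh one against the other, it needs to know how many transplants a given delay buys.

Ashlagi, Jaillet and Manshadi \cite{AJM} studied this question in a model with $n$ arriving pairs, each either hard to match (H) or easy to match (L). Their algorithm, \emph{Chunk Matching} ($CM$), computes a maximum allocation after every $S$ arrivals. Their main result, for 2-way exchanges, is a dichotomy. Compared with matching after every arrival, chunks of size $n^{1-\epsilon}$ gain $o(n)$ transplants, while chunks of linear size gain $\Theta(n)$ \cite[Theorems 3.1--3.3 and Corollaries 3.4--3.5]{AJM}. The dichotomy does not say whether sublinear waiting gains anything, and it does not identify the constants. The authors also ask whether non-myopic algorithms can do better.

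We first replace the dichotomy by an asymptotic formula. The gain of $CM$ is $\kappa S+O(1+S^2/n)$, and the constant $\kappa$ splits into the values of waiting with each of the two types (Theorem \ref{thm:sub}). For linear $S$ we compute the limit of the gain per arriving pair (Theorem \ref{thm:lin}). Together these results cover every $S\to\infty$ (Corollary \ref{cor:all}).

We then allow arbitrary policies. No policy that clears the pool on the same dates beats $CM$ by more than $O(\log n)$. If only the maximum delay $S$ is prescribed, however, the optimal gain is $2\kappa S+O(\log n+S^2/n)$, and a simple rolling policy achieves it (Theorem \ref{thm:opt}). So a clearinghouse can both shorten its maximum delay and match more pairs than $CM$ does. Theorem \ref{thm:avg} gives the corresponding optimum when the cost is average waiting time.

These results come from one identity, which holds for every policy. It expresses the gain through the numbers of nodes that \emph{some} maximum matching of the current pool leaves uncovered. The same idea handles homogeneous pools of any density (Theorem \ref{thm:dense}).

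\subsection{Related work}

The closest work is \cite{AJM}, from which we take the model, the algorithm $CM$, and the observation that a short chunk creates mostly disjoint stars. Theorem 3.3(b) there already bounds the gain by $O(S)$ when only the L pairs wait.

Dynamic kidney exchange was introduced by \"Unver \cite{U}. Much of the later theory concerns steady states. Anderson et al.\ \cite{AAGK} show that greedy matching has nearly optimal waiting time in a homogeneous pool. Ashlagi et al.\ \cite{ABJM} compute the waiting times of myopic policies with two types. Ashlagi, Nikzad and Strack \cite{ANS} prove that greedy matching is asymptotically optimal in large imbalanced markets with departures. Akbarpour, Li and Oveis Gharan \cite{ALO} show that waiting helps when departure times are known. Batching has also been studied through competitive ratios \cite{ABDJSS,FN}. To our knowledge, none of these papers determines the gain from waiting in the finite-horizon model of \cite{AJM}.

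Several of our tools are standard. The nodes missed by some maximum matching form one class of the Gallai--Edmonds decomposition \cite{LP}, which Roth, S\"onmez and \"Unver \cite{RSU} brought to kidney exchange. Fluid limits for greedy matching in random graphs appear in \cite{DFP,MJ}. Charging a policy step by step against the value function of a benchmark is a familiar device in stochastic control; see, for example, \cite{VB}. For linear chunks we use the bipartite version of the Karp--Sipser formula \cite{KS}, as proved by Bordenave, Lelarge and Salez \cite{BLS}.

\section{Dynamic compatibility graphs and policies}\label{sec:model}

\subsection{The random graph}

Fix $0<\rho<1$, $0<p\le1$ and $c>0$, and let $n\ge\max\{2,2c\}$. Node $t$, a patient--donor pair, arrives in period $t=1,\dots,n$. Independently of the others, it has type H with probability $\rho$ and type L with probability $\lambda=1-\rho$. Each donor suits each H patient with probability $c/n$ and each L patient with probability $p$, independently. Two nodes are joined by an edge if each donor suits the other patient. Given the types, the edges are therefore independent, with probabilities
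\[
p^2\ \text{ (L-L)},\qquad q=a/n\ \text{ (H-L), where } a=pc,\qquad (c/n)^2\ \text{ (H-H)}.
\]
Put $r=1-q$, and note that $r^n\ge4^{-a}$. Except in Section \ref{sec:dense} and Appendix \ref{app:dense}, implied constants depend only on $\rho,p,c$.

\subsection{Policies}

The \emph{pool} is the graph induced by the nodes that have arrived and are still unmatched. In period $t$ the type of node $t$ and its edges to earlier nodes are revealed, and then a \emph{policy} removes a matching from the pool. A policy may randomize and may know all the parameters, but it cannot see the future. Let $\F_t$ be the history through period $t$, and let $M(\pi)$ be the total number of nodes that policy $\pi$ matches. A policy has \emph{delay at most $S$} if no edge whose later endpoint is $t$ is still in the pool at the end of period $t+S$.

Chunk matching uses two operations. An \emph{H-run} removes a maximum matching of the pool with the L-L edges deleted. It may break ties by any rule that does not look at the L-L edges. A \emph{full run} removes any maximum matching of the pool. Let $S_H$ divide $S_L$, with $S_L\le n$. The policy $CM(S_H,S_L)$ performs an H-run in every period divisible by $S_H$, followed by a full run in every period divisible by $S_L$. It performs both in period $n$. Its delay is at most $S_L$. The \emph{online scenario} is $CM(1,1)$, and the \emph{gain} of a policy is
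\[
G(\pi)=\E M(\pi)-\E M(CM(1,1)).
\]
We write $G(S_H,S_L)$ for the gain of $CM(S_H,S_L)$.

Our optimal policies are \emph{holding policies}. Such a policy gives each L node $v$ a due date $d_v\ge v$ when it arrives, and does the following in period $t$.
\begin{enumerate}
\item If node $t$ has type H and has a neighbor in the pool that is an H node or a released L node, match it to such a neighbor.
\item Take the L nodes in the pool that are due at $t$, one at a time. If the node has an H neighbor in the pool, match it along an edge that lies in a maximum matching of the H-L edges of the pool.\footnote{Such an edge exists, because every non-isolated node of a graph is covered by some maximum matching.} Otherwise match it to a released neighbor if it has one. If it has none, declare it \emph{released}; it stays in the pool.
\item If $t=n$, perform an H-run and a full run.
\end{enumerate}
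Released nodes are pairwise non-adjacent, and after step 1 they have no H neighbor in the pool. An edge is gone once both its endpoints have arrived and all its L endpoints have been processed in step 2. So the delay is at most $S$ if $d_v\le v+S$ for all $v$. \emph{Rolling matching} $RM(S)$ is the holding policy with $d_v=v+S$.

The next lemma, proved in Appendix \ref{app:model}, shows that few L nodes are left over.

\begin{lemma}\label{lem:left}
\begin{enumerate}[(a)]
\item The size $Y^*$ of a largest independent set of L nodes in the whole graph satisfies $\E[(Y^*)^2]=O(\log^2n)$.
\item Under $CM(S_H,S_L)$, the expected number of L nodes left after any given full run is $O(1)$.
\end{enumerate}
\end{lemma}

\section{Chunk matching and optimal waiting: main results}\label{sec:main}

Put $\alpha=\rho-\lambda$. For $0\le\tau\le1$ define
\[
y(\tau)=1+a\rho\int_0^\tau e^{a\alpha s}\,ds,\qquad x(\tau)=\frac{\ln y(\tau)}{a},\qquad g(\tau)=\frac{e^{a\alpha(1-\tau)}}{y(1)}.
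\]
We will see that the online scenario leaves $nx(1)+O(1)$ nodes unmatched in expectation. Let $h(y)=1-(1+\ln y)/y$, the probability that a Poisson variable with mean $\ln y$ is at least $2$. Define the positive constants
\begin{equation}\label{eq:kappa}
\kappa_L=\frac{a\rho\lambda}{2}\int_0^1g(\tau)\,d\tau=\frac\lambda2\Big(1-\frac1{y(1)}\Big),\qquad
\kappa_H=\frac{a\lambda^2}{2}\int_0^1g(\tau)h(y(\tau))\,d\tau,
\end{equation}
and $\kappa=\kappa_H+\kappa_L$.

\begin{theorem}[Sublinear and Nonuniform Waiting]\label{thm:sub}
Let $S_H$ divide $S_L$, with $1\le S_L\le n$.
\begin{enumerate}[(a)]
\item $G(S_H,S_L)=\kappa_HS_H+\kappa_LS_L+O(1+S_L^2/n)$.
\item There is $\delta=\delta(\rho,p,c)>0$ such that $G(S_H,S_L)\ge\delta S_L-O(1)$.
\end{enumerate}
\end{theorem}

For linear chunks we need one more function. For $\ell,k\ge0$ let
\[
U(\ell,k)=\max_{0\le s\le1}\Big\{\ell\exp\big(-ake^{-a\ell s}\big)+ke^{-a\ell s}(1+a\ell s)\Big\}-\ell.
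\]
Given $0<\beta\le1$, cut $[0,1]$ into $K=\lceil1/\beta\rceil$ intervals of lengths $b_1,\dots,b_K$, all equal to $\beta$ except possibly the last. Define
\[
x_0=0,\qquad x_j=U(\lambda b_j,\;x_{j-1}+\rho b_j),\qquad \Gamma(\beta)=x(1)-x_K.
\]

\begin{theorem}[Linear Waiting]\label{thm:lin}
If $S/n\to\beta\in(0,1]$, then $G(S,S)/n\to\Gamma(\beta)$.
\end{theorem}

\begin{corollary}\label{cor:all}
We have $\Gamma(\beta)=\kappa\beta+O(\beta^2)$ and $\Gamma(\beta)\ge\delta\beta$. For every sequence $S=S(n)\le n$ with $S\to\infty$,
\[
G(S,S)=(1+o(1))\,n\,\Gamma(S/n)=\Theta(S).
\]
\end{corollary}

For example, if $\rho=1/2$ and $pc=2$, then $\kappa_L=1/8$, $\kappa_H\approx0.008$, $\Gamma(1/2)\approx0.063$ and $\Gamma(1)\approx0.119$. Here the gain is nearly proportional to $S$ throughout, and almost all of it comes from waiting with the L nodes.

The remaining two theorems concern all policies.

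\begin{theorem}[Optimal Waiting]\label{thm:opt}
Let $1\le S\le n$.
\begin{enumerate}[(a)]
\item If $\pi$ leaves no edge in the pool at the end of each period divisible by $S$, then $G(\pi)\le G(S,S)+O(\log n)$.
\item If $\pi$ has delay at most $S$, then $G(\pi)\le2\kappa S+O(\log n+S^2/n)$.
\item $G(RM(S))=2\kappa S+O(\log n+S^2/n)$.
\end{enumerate}
\end{theorem}

Thus, for $\log n\ll S\ll n$, rolling matching is asymptotically optimal. It needs only half the delay of $CM$ to achieve the same gain.

Let $W_t$ be the number of L nodes in the pool at the end of period $t$. Then $w=\frac1n\sum_{t<n}W_t$ is the total waiting time of the L nodes per arriving node.

\begin{theorem}[Average Waiting]\label{thm:avg}
Let $\mu=a\max\{\rho,\lambda/y(1)\}$.
\begin{enumerate}[(a)]
\item Every policy satisfies $G(\pi)\le\mu\,\E w+O(1+\E[w^2]/n)$.
\item If $\log n\ll w_0\ll n$, some holding policy has $\E w=(1+o(1))w_0$, $\E[w^2]=o(nw_0)$ and gain $(1+o(1))\mu w_0$.
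\end{enumerate}
\end{theorem}

Since $w\le n$, part (a) shows that any policy with linear gain makes the L nodes wait a linear time on average.

Section \ref{sec:HL} develops the identity behind these results, and Section \ref{sec:proofs} proves Theorems \ref{thm:sub}--\ref{thm:opt}. Theorem \ref{thm:avg} is proved in Appendix \ref{app:avg}.

\section{Waiting in the H-L graph}\label{sec:HL}

The \emph{H-L graph} consists of the nodes in the pool and the H-L edges between them. Call a node of a graph \emph{spare} if some maximum matching misses it. Let $N$ be the number of H nodes in the H-L graph and $\nu$ its matching number, and put
\[
Z=N-\nu,\qquad A=\#\{\text{spare H nodes}\}-Z,\qquad B=\#\{\text{spare L nodes}\}.
\]
All three quantities are additive over components. A subscript $t$ denotes the value at the end of period $t$.

\begin{lemma}\label{lem:spare}
\begin{enumerate}[(a)]
\item Adding a node to any graph raises its matching number by one if the node is adjacent to a spare node, and otherwise leaves it unchanged.
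\item In each component of the H-L graph, $A\ge0$, and $A+B$ is at most the number of L nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
A larger matching consists of an edge from the new node to some $u$, together with an old maximum matching that misses $u$. This gives (a).

For (b), fix a maximum matching. The $Z$ nodes of type H that it misses are spare, so $A$ counts the spare H nodes that it covers. By K\"onig's theorem, every node of a minimum vertex cover is covered by every maximum matching. Hence no edge joins two spare nodes. The partners of those $A$ nodes are therefore distinct L nodes that are not spare.
\end{proof}

\subsection{An identity for the gain}

Write $Z_t=Z_{t-1}+\xi_t+\omega_t$, where $\xi_t$ is the change caused by the arrival and $\omega_t$ the change caused by the policy. By Lemma \ref{lem:spare}(a), an arriving H node raises $Z$ by one unless it is adjacent to a spare L node. An arriving L node lowers $Z$ by one exactly when it is adjacent to a spare H node. With $f(z)=\alpha+\lambda e^{-az}$, this gives
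\begin{equation}\label{eq:drift}
\E[\xi_{t+1}\mid\F_t]=\rho r^{B_t}-\lambda(1-r^{Z_t+A_t})=f(Z_t/n)-\gamma_t+O(1/n),
\end{equation}
where
\begin{equation}\label{eq:gamma}
0\le\gamma_t:=\rho(1-r^{B_t})+\lambda r^{Z_t}(1-r^{A_t})\le q(\rho B_t+\lambda r^{Z_t}A_t)\le qW_t.
\end{equation}

Matching an H-L edge or an L-L edge cannot lower $Z$, and matching an H-H edge lowers it by at most $2$. So $\sum_t\omega_t^-\le2Q$, where $Q$ is the total number of H-H edges and $\E[Q^2]=O(1)$. We call $\Omega=\E\sum_t\omega_t^+$ the \emph{waste} of the policy.

The function $x$ solves $x'=f(x)$ with $x(0)=0$. The solution that passes through $z$ at time $\tau$ has, at time $1$, the value
\[
\varphi(\tau,z)=\alpha(1-\tau)+\frac1a\ln\big(e^{az}+m(\tau)\big),\qquad m(\tau)=a\lambda\int_0^{1-\tau}e^{-a\alpha s}\,ds.
\]
Let $D=\partial_z\varphi=e^{az}/(e^{az}+m(\tau))$. For $z\ge0$ it lies in $[d_0,1]$, where $d_0=1/(1+m(0))$. Direct calculation gives
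\begin{equation}\label{eq:phi}
\partial_\tau\varphi+fD=0,\qquad \varphi(\tau,x(\tau))=x(1),\qquad e^{-az}D=e^{a\alpha(1-\tau)-a\varphi}.
\end{equation}
In particular $D(\tau,x(\tau))=g(\tau)y(\tau)$. Put $D_t=D(t/n,Z_t/n)$ and
\[
\Sigma=\sum_{t=0}^{n-1}\E[D_t\gamma_t].
\]

\begin{proposition}\label{prop:id}
The online scenario matches $n-nx(1)+O(1)$ nodes in expectation. Moreover:
\begin{enumerate}[(a)]
\item every policy satisfies $G\le\Sigma-d_0\Omega+O(1)$;
\item chunk matching has $\Omega=0$ and $G=\Sigma+O(1)$;
\item every holding policy has $\Omega=O(\log n)$ and $G=\Sigma+O(\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_t(z)=n\varphi(t/n,z/n)$. Since $\varphi$ is smooth on $[0,1]^2$, Taylor's formula and \eqref{eq:phi} give
\[
V_{t+1}(Z_t+\xi_{t+1})-V_t(Z_t)=D_t\big(\xi_{t+1}-f(Z_t/n)\big)+O(1/n).
\]
By the mean value theorem, the action of the policy then adds $D'_{t+1}\omega_{t+1}$ for some $D'_{t+1}\in[d_0,1]$. Summing and using \eqref{eq:drift},
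\begin{equation}\label{eq:path}
V_t(Z_t)=nx(1)-\sum_{s<t}D_s\gamma_s+\sum_{s\le t}D'_s\omega_s+\mathcal M_t+O(1),
\end{equation}
where $\mathcal M$ is a martingale with $\mathcal M_0=0$ and increments at most $2$ in absolute value. Since $V_n(z)=z$,
\begin{equation}\label{eq:EZ}
\E Z_n=nx(1)-\Sigma+\Omega'+O(1)\qquad\text{for some }\Omega'\in[d_0\Omega,\Omega].
\end{equation}
Also $M=n-N_n-W_n$ and $N_n\ge Z_n$, with equality if no H-L edge remains.

An H-run removes at least $\nu$ edges, each containing an H node, so it does not raise $Z$. The full run that may follow it removes only isolated nodes of the H-L graph. Hence chunk matching has no waste, and $\E W_n=O(1)$ by Lemma \ref{lem:left}(b). In the online scenario $\E W_t=O(1)$ for all $t$, so $\Sigma=O(1)$ by \eqref{eq:gamma}. Now \eqref{eq:EZ} gives the first assertion, and then (a) and (b).

For a holding policy, step 2 removes either an edge of a maximum matching of the H-L graph or two isolated nodes of that graph. So it does not change $Z$. Step 3 does not raise $Z$. Step 1 changes $Z$ by at most $2$, and in each period it makes a match with probability at most $q\E Y^*+c^2/n$. Thus $\Omega=O(\log n)$. Finally $N_n=Z_n$ and $W_n\le Y^*$, which gives (c).
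\end{proof}

\subsection{Policies with bounded delay}

Fix a policy with delay at most $S$, where $1\le S\le n$. Let $Y_t$ be the number of L nodes in the pool at the end of period $t$ that arrived by period $t-S$. These nodes are pairwise non-adjacent, so $Y_t\le Y^*$. Also $W_t\le S+Y_t$. Put
\[
\bar Y=\max_t\E Y_t,\qquad \Delta=1+\bar Y+\frac{S^2+S\Omega}{n}.
\]
For an L node $v$, let $k_v$ be the number of H neighbors that it finds in the pool on arrival. Among the L nodes $v\in(t-S,t]$ that are in the pool at the end of period $t$, let $I_t^0$ count those with $k_v=0$, and let $I^2_t$ count those with $k_v\ge2$.

Call an L node $v\in(t-S,t]$ \emph{regular at $t$} if the following holds in the graph on all of $1,\dots,t$, matched or not. Every H neighbor $u$ of $v$ arrived by period $t-2S$, and every other neighbor of $u$ is an L node that arrived by period $t-2S$. Let $R_t$ be the number of L nodes in $(t-S,t]$ that are not regular at $t$.

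\begin{lemma}\label{lem:star}
We have $\E R_t=O(S^2/n)$. Suppose that $v$ is regular at $t$. From its arrival until it is matched or period $t$ ends, its component in the pool with the L-L edges deleted is a star with center $v$ and $k_v$ leaves. Moreover, $|B_t-I^0_t|$ and $|A_t-I_t^2|$ are at most $R_t+Y_t$.
\end{lemma}

\begin{proof}
By a union bound, a given L node fails to be regular with probability at most $2Sq+nq(2Sq+c^2/n)=O(S/n)$.

Let $v$ be regular, and let $u$ be an H neighbor that is in the pool when $v$ arrives. Every other edge at $u$ appeared by period $t-2S$. It therefore left the pool by the end of period $t-S$, before $v$ arrived. So through period $t$ the node $u$ has no neighbor in the pool except $v$. Also $v$ acquires no new H neighbor. This proves the assertion about the star.

Such a star has $(A,B)=(0,1)$ if $k_v=0$, $(0,0)$ if $k_v=1$, and $(1,0)$ if $k_v\ge2$. The other components contain at most $R_t+Y_t$ nodes of type L in total. Lemma \ref{lem:spare}(b) completes the proof.
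\end{proof}

\begin{lemma}\label{lem:local}
Let $0\le t<n$ and $\tau=t/n$.
\begin{enumerate}[(a)]
\item $\E[D_t\gamma_t]=q\,g(\tau)\big(\rho\,y(\tau)\,\E I_t^0+\lambda\,\E I_t^2\big)+O(\Delta/n)$.
\item Let $j\le\min\{S,t\}$. Among the nodes in $(t-j,t]$, the expected number of L nodes with $k_v=0$ is $j\lambda/y(\tau)+O(\Delta)$. The expected number with $k_v\ge2$ is $j\lambda h(y(\tau))+O(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon_t=|Z_t-nx(t/n)|$. Sum \eqref{eq:drift} and compare with $nx(t/n)=\sum_{s<t}f(x(s/n))+O(1)$. The martingale part has expected absolute value $O(\sqrt n)$. Also $\sum_s\E\gamma_s=O(S+\bar Y)$ and $\sum_s\E|\omega_s|=\Omega+O(1)$. Since $f$ is $a$-Lipschitz on $[0,\infty)$,
\[
\E\varepsilon_t\le\frac an\sum_{s<t}\E\varepsilon_s+O(n\eta),\qquad\text{where }\eta=\frac{\sqrt n+S+\bar Y+\Omega}{n}.
\]
Gronwall's inequality gives $\E\varepsilon_t=O(n\eta)$. Note that $S\eta=O(\Delta)$, because $2S/\sqrt n\le1+S^2/n$.

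For (a), we have $\gamma_t=q(\rho B_t+\lambda r^{Z_t}A_t)+O(q^2W_t^2)$, and $W_t^2\le2S^2+2nY_t$. Replace $D_t$ by $g(\tau)y(\tau)$ and $r^{Z_t}$ by $1/y(\tau)$. This changes $D_t\gamma_t$ by
\[
O\Big(q\,\frac{\varepsilon_t+1}{n}\,(S+Y_t)\Big)=O\Big(\frac{S(\varepsilon_t+1)}{n^2}+\frac{Y_t}{n}\Big).
\]
Then replace $B_t$ and $A_t$ by $I_t^0$ and $I_t^2$, using Lemma \ref{lem:star}. Each of these errors has expectation $O(\Delta/n)$.

For (b), condition on $\F_{v-1}$ and on $v$ having type L. Then $k_v$ is binomial with parameters $N_{v-1}$ and $q$. Its law is within $nq^2$ in total variation of the Poisson law with mean $qN_{v-1}$. Since $0\le N_{v-1}-Z_{v-1}\le W_{v-1}$ and $|v-1-t|\le S$, we have $\E|qN_{v-1}-\ln y(\tau)|=O(\eta)$. Summing over the $j\le S$ nodes gives an error $O(S\eta)=O(\Delta)$.
\end{proof}

\section{Chunk matching on heterogeneous graphs and proofs of Theorems \ref{thm:sub}--\ref{thm:opt}}\label{sec:proofs}

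Put $\psi_L(\tau)=a\rho\lambda g(\tau)$ and $\psi_H(\tau)=a\lambda^2g(\tau)h(y(\tau))$. By \eqref{eq:kappa}, their integrals over $[0,1]$ are $2\kappa_L$ and $2\kappa_H$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sub}}]
(a) Apply Section \ref{sec:HL} with $S=S_L$. The nodes counted by $Y_t$ have survived the latest full run, so $\bar Y=O(1)$. Since $\Omega=0$, we have $\Delta=O(1+S_L^2/n)$.

By Lemma \ref{lem:star}, a regular node with $k_v\ge2$ is matched in the first H-run after its arrival. A regular node with $k_v=0$ stays at least until the first full run. So, apart from nodes that are not regular and survivors of the latest full run:
\begin{itemize}
\item $I_t^2$ counts the L nodes with $k_v\ge2$ among the last $(t\bmod S_H)$ arrivals;
\item $I_t^0$ counts the L nodes with $k_v=0$ among the last $(t\bmod S_L)$ arrivals.
\end{itemize}
The exceptions number $O(\Delta)$ in expectation. Lemma \ref{lem:local} now gives
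\[
\Sigma=\frac1n\sum_{t<n}\big[\psi_L(t/n)\,(t\bmod S_L)+\psi_H(t/n)\,(t\bmod S_H)\big]+O(\Delta).
\]
For a Lipschitz function $\psi$, summing over blocks of $S$ periods gives
\[
\frac1n\sum_{t<n}\psi(t/n)\,(t\bmod S)=\frac{S-1}2\int_0^1\psi+O(S^2/n).
\]
Proposition \ref{prop:id}(b) completes the proof.

(b) Consider an L node that arrived after the latest full run and has no H neighbor among $1,\dots,t$. It is still in the pool, and it is spare. Hence $\E B_t\ge\lambda r^n(t\bmod S_L)$. We also have $1-r^{B_t}\ge qr^nB_t$ and $\sum_{t<n}(t\bmod S_L)\ge n(S_L-1)/4$. Therefore
\[
\Sigma\ge d_0\,\rho\lambda a\,16^{-a}\,(S_L-1)/4,
\]
and Proposition \ref{prop:id}(b) applies again.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:opt}(b) and (c)}]
Let $\pi$ have delay at most $S$. Then $\bar Y=O(\log n)$, and \eqref{eq:gamma} gives $\Sigma=O(S+\log n)$. For (b) we may assume that $G(\pi)\ge0$. Proposition \ref{prop:id}(a) then forces $\Omega=O(S+\log n)$, so $\Delta=O(\log n+S^2/n)$.

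The counts $I_t^0$ and $I_t^2$ involve only the last $\min\{S,t\}$ arrivals. By Lemma \ref{lem:local},
\[
\Sigma\le\frac1n\sum_{t<n}\min\{S,t\}\,(\psi_L+\psi_H)(t/n)+O(\Delta)=2\kappa S+O(\Delta).
\]
This proves (b).

Under $RM(S)$, every L node in $(t-S,t]$ is still in the pool at the end of period $t<n$. So the last display holds with equality. Proposition \ref{prop:id}(c) shows that $\Delta=O(\log n+S^2/n)$ for this policy too, and it gives (c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:opt}(a) and Theorem \ref{thm:lin}}]
Split the arrivals into $J=\lceil n/S\rceil$ chunks of size $S$, the last possibly shorter. Call a node \emph{old} if it arrived before the current chunk. Give each L node of chunk $j$ its own sequence of independent Bernoulli$(q)$ variables. The $i$th variable decides its edge to the $i$th old H node that is in the pool when the chunk starts.

Consider the H-L edges on the nodes of chunk $j$ together with $z$ such old H nodes. Let $\Phi_j(z)$ be the number of H nodes missed by a maximum matching of this graph. The random function $\Phi_j$ is independent of earlier chunks, and $\Phi_j(z+1)-\Phi_j(z)\in\{0,1\}$. Put $X_0=0$ and $X_j=\Phi_j(X_{j-1})$. The law of this sequence does not depend on the policy.

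Let $P_j$ be the number of H nodes in the pool after chunk $j$. Under $CM(S,S)$ we have $P_j\le\Phi_j(P_{j-1})$, so $P_J\le X_J$ by induction. Thus
\begin{equation}\label{eq:cmlow}
\E M(CM(S,S))\ge n-\E X_J-O(1).
\end{equation}

Now let $\pi$ be as in Theorem \ref{thm:opt}(a). Let $e_j$ count the H nodes that it matches during chunk $j$ to H nodes or to old L nodes. Then $P_j\ge\Phi_j(P_{j-1})-e_j$, and so
\[
X_j-P_j\le(X_{j-1}-P_{j-1})^++e_j.
\]
The pool has no edges when a chunk starts. So it contains at most $Y^*$ old L nodes, and any H partner of such a node belongs to the chunk. Hence $\sum_j\E e_j\le JSq\,\E Y^*+2\E Q=O(\log n)$, and
\begin{equation}\label{eq:cmup}
\E M(\pi)\le n-\E X_J+O(\log n).
\end{equation}
Together, \eqref{eq:cmlow} and \eqref{eq:cmup} prove Theorem \ref{thm:opt}(a). They also show that $G(S,S)=nx(1)-\E X_J+O(\log n)$.

It remains to find the limit of $X_J/n$. We use \cite[Theorem 3]{BLS}, specialized to Poisson degrees with means $ak$ and $a\ell$. Take a random bipartite graph with $\lfloor\ell n\rfloor$ and $\lfloor kn\rfloor$ nodes on its two sides and edge probability $a/n$. That theorem states that its matching number, divided by $n$, converges in probability to $k-U(\ell,k)$.

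Changing $o(n)$ nodes changes a matching number by $o(n)$. So if $S/n\to\beta$, induction gives $X_j/n\to x_j$ in probability for $j\le K$. A possible further chunk has size $o(n)$. Bounded convergence now gives $\E X_J/n\to x_K$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:all}}]
The two estimates for $\Gamma$ follow from Theorems \ref{thm:sub} and \ref{thm:lin} with $S=\lfloor\beta n\rfloor$. The function $\Gamma$ is continuous on $(0,1]$, since $U$ is continuous and $U(0,k)=k$.

For the last assertion we may pass to a subsequence along which $S/n\to\beta\in[0,1]$. If $\beta>0$, use Theorem \ref{thm:lin}. If $\beta=0$, then $G(S,S)$ and $n\Gamma(S/n)$ are both $(1+o(1))\kappa S$.
\end{proof}

\section{Chunk matching in moderately dense graphs}\label{sec:dense}

Section 7 of \cite{AJM} treats denser pools in a homogeneous model. There is one type of node, and each edge is present independently with probability $q$. The policy $CM(S)$ removes any maximum matching after every $S$ arrivals, and gains are measured against $CM(1)$.

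We allow any $q=q(n)\le1/2$ with $nq\ge d_*$, where $d_*>0$ is fixed. Constants now depend only on $d_*$. Put $r=1-q$ and $\theta=-\ln r$, so that $q\le\theta\le2q$. Define
\[
\kappa^*(d)=\frac1{2-e^{-d}}\int_0^de^{s-d}\,h(2-e^{-s})\,ds.
\]
This function is continuous and positive for $d>0$, and it tends to $(1-\ln2)/4$ as $d\to\infty$.

\begin{theorem}[Waiting at Any Density]\label{thm:dense}
Let $S$ divide $n$.
\begin{enumerate}[(a)]
\item Every policy with delay at most $S$ gains at most $\min\{2S+2,\;1+(\ln2)/q\}$.
\item $CM(S)$ gains at least $\delta\min\{S,1/q\}-O(1)$, for a constant $\delta>0$.
\item If $qS\le1$, then $CM(S)$ gains $\kappa^*(n\theta)S+O(1+S\sqrt{qS})$.
\end{enumerate}
\end{theorem}

Take $q=cn^{-1+\sigma}$ with $0<\sigma<1$. Remark 7.2 of \cite{AJM} conjectures a gain of $\Theta(n)$ for $n^{1-2\sigma}\le S\le n^{1-\sigma}$. The theorem shows that the gain in this range is $\Theta(S)$ whenever $S\to\infty$. It also shows that Propositions 7.3 and 7.4 there, which assert differences of order $n$, do not hold for $\sigma>0$. A linear gain is already ruled out by the fact that greedy matching leaves only $O(1/q)$ nodes unmatched, which is essentially known \cite{DFP,AAGK}. The new content is the dependence on $S$.

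Here let $Z_t$ be the number of nodes missed by a maximum matching of the pool, and let $Z_t+A_t$ be the number of spare nodes. By Lemma \ref{lem:spare}(a), the next arrival raises $Z$ by one with probability $r^{Z_t+A_t}$, and otherwise lowers it by one. The actions of a policy never lower $Z$. Call a policy \emph{lossless} if its actions never change $Z$. The policy $CM(S)$ is lossless.

We have $0\le A_t\le2\nu$, where $\nu$ is the matching number of the pool, and the same holds in each component. With delay at most $S$, the last $S$ nodes cover all edges of the pool, so $A_t\le2S$.

\begin{lemma}\label{lem:two}
For $m\le n$, every policy satisfies
\begin{equation}\label{eq:low}
e^{\theta\E Z_m}\ge r^m+2qr\sum_{t<m}r^{m-1-t}\,r^{\E A_t},
\end{equation}
and every lossless policy satisfies
\begin{equation}\label{eq:up}
e^{\theta\E Z_m}\le\E e^{\theta Z_m}=r^m+(r^{-1}-r)\sum_{t<m}r^{m-1-t}\,\E r^{A_t}.
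\end{equation}
\end{lemma}

\begin{proof}
Put $z_t=\E Z_t$. Jensen's inequality gives $z_{t+1}\ge z_t-1+2r^{z_t+\E A_t}$. Multiply by $\theta$, exponentiate, and use $e^u\ge1+u$. This yields
\[
e^{\theta z_{t+1}}\ge re^{\theta z_t}+2\theta r\,r^{\E A_t}.
\]
For a lossless policy, the transition probabilities give
\[
\E[e^{\theta Z_{t+1}}\mid\F_t]=re^{\theta Z_t}+(r^{-1}-r)r^{A_t}.
\]
Iterating the two recursions from $Z_0=0$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dense}(a)}]
Put $y_m=2-r^m$, and note that $2q\le r^{-1}-r\le2q/r$. By Lemma \ref{lem:two},
\begin{equation}\label{eq:both}
e^{\theta\E Z_m}\ge r^{2S+1}y_m\quad\text{(delay at most $S$)},\qquad \E e^{\theta Z_m}\le y_m/r\quad\text{(lossless)}.
\end{equation}
The online scenario is lossless and has delay $0$. So the expected number of nodes that it leaves unmatched is within $1$ of $\theta^{-1}\ln y_n\le(\ln2)/q$. A policy with delay at most $S$ leaves at least $\theta^{-1}\ln y_n-2S-1$ in expectation.
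\end{proof}

Parts (b) and (c) are proved in Appendix \ref{app:dense}.

\section{Discussion}

With 2-way exchanges, the gain from waiting is proportional to the delay, up to constant factors, at every scale beyond a constant. The proofs also show where a sublinear gain comes from. An easy-to-match pair with no hard-to-match partner is worth holding, since one may arrive. A pair with several such partners is worth holding, since a later arrival may need one of them. To first order, holding a pair with exactly one such partner is worth nothing. Chunk matching holds a pair for only half the allowed delay on average, which accounts for the factor of two in Theorem \ref{thm:opt}.

Some questions remain open. When $S$ is linear in $n$, we know the optimum among policies that clear the pool every $S$ periods. Among all policies with delay at most $S$, we know only that the optimal gain is $\Theta(S)$. Our results for denser pools cover only the homogeneous model. Finally, Lemma \ref{lem:spare} is specific to matchings, and we prove nothing about 3-way cycles or chains.

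\begin{thebibliography}{99}
\bibitem{ALO} M. Akbarpour, S. Li and S. Oveis Gharan. Thickness and information in dynamic matching markets. \emph{Journal of Political Economy} 128, 2020.
\bibitem{AAGK} R. Anderson, I. Ashlagi, D. Gamarnik and Y. Kanoria. Efficient dynamic barter exchange. \emph{Operations Research} 65, 2017.
\bibitem{ABDJSS} I. Ashlagi, M. Burq, C. Dutta, P. Jaillet, A. Saberi and C. Sholley. Edge-weighted online windowed matching. \emph{Mathematics of Operations Research} 48, 2023.
\bibitem{ABJM} I. Ashlagi, M. Burq, P. Jaillet and V. Manshadi. On matching and thickness in heterogeneous dynamic markets. \emph{Operations Research} 67, 2019.
\bibitem{AJM} I. Ashlagi, P. Jaillet and V. H. Manshadi. Kidney exchange in dynamic sparse heterogenous pools. arXiv:1301.3509, 2013.
\bibitem{ANS} I. Ashlagi, A. Nikzad and P. Strack. Matching in dynamic imbalanced markets. \emph{Review of Economic Studies} 90, 2023.
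\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez. Matchings on infinite graphs. \emph{Probability Theory and Related Fields} 157, 2013. arXiv:1102.0712.
\bibitem{DFP} M. Dyer, A. Frieze and B. Pittel. The average performance of the greedy matching algorithm. \emph{Annals of Applied Probability} 3, 1993.
\bibitem{FN} Y. Feng and R. Niazadeh. Batching and optimal multi-stage bipartite allocations. arXiv:2211.16581, 2022.
\bibitem{KS} R. M. Karp and M. Sipser. Maximum matchings in sparse random graphs. \emph{Proceedings of FOCS}, 1981.
\bibitem{LP} L. Lov\'asz and M. D. Plummer. \emph{Matching Theory}. North-Holland, 1986.
\bibitem{MJ} A. Mastin and P. Jaillet. Greedy online bipartite matching on random graphs. arXiv:1307.2536, 2013.
\bibitem{RSU} A. E. Roth, T. S\"onmez and M. U. \"Unver. Pairwise kidney exchange. \emph{Journal of Economic Theory} 125, 2005.
\bibitem{U} M. U. \"Unver. Dynamic kidney exchange. \emph{Review of Economic Studies} 77, 2010.
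\bibitem{VB} A. Vera and S. Banerjee. The Bayesian prophet: a low-regret framework for online decision making. \emph{Management Science} 67, 2021.
\end{thebibliography}

\appendix

\section{Missing proofs of Section \ref{sec:model}}\label{app:model}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:left}}]
(a) The probability that $Y^*\ge k$ is at most $n^k(1-p^2)^{k(k-1)/2}$. This is at most $n^{-2}$ for some $k=O(\log n)$, and $Y^*\le n$ always.

(b) Let $Y$ be the number of L nodes left after one full run, with $Y=0$ at the start. Let $Y'$ be the number left after the next full run. Condition on everything that happens before this next run, except the L-L edges that appeared since the earlier one. The H-runs have not looked at those edges, so they are still independent with probability $p^2$.

The pool now has only L-L edges. It contains at most $Y$ old L nodes, which are pairwise non-adjacent, and some number $m$ of new L nodes. Insert the new nodes one at a time, matching each to an unmatched earlier neighbor if it has one. Put $\zeta=1+p^2$. If $k$ of these nodes are unmatched before an insertion and $k'$ after it, then
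\[
\E\zeta^{k'}\le\zeta^{k-1}+(1-p^2)^k\zeta^{k+1}\le\zeta^{k-1}+\zeta.
\]
A maximum matching leaves no more nodes than this procedure does. So the conditional expectation of $\zeta^{Y'}$ is at most $\zeta^{Y-m}+C$, where $C=\zeta^2/(\zeta-1)$.

Given the history through the earlier run, the next arrival is an L node that acquires no H neighbor with probability at least $\lambda r^n$. In that case $m\ge1$. Hence
\[
\E\zeta^{Y'}\le\big(1-\lambda4^{-a}(1-1/\zeta)\big)\E\zeta^Y+C.
\]
By induction, $\E\zeta^Y=O(1)$ after every full run.
\end{proof}

\section{Missing proofs of Section \ref{sec:main}}\label{app:avg}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:avg}}]
(a) By \eqref{eq:gamma},
\[
D_t\gamma_t\le q(\rho B_t+\chi_tA_t),\qquad\text{where }\chi_t=\lambda e^{-aZ_t/n}D_t\le\lambda.
\]
Recall that $A_t+B_t\le W_t$. If $\alpha\ge0$, then $\chi_t\le\rho$. So $\Sigma\le a\rho\,\E w$, and Proposition \ref{prop:id}(a) finishes the proof.

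Suppose that $\alpha<0$. Then \eqref{eq:phi} gives $\chi_t\le\lambda e^{-aV_t(Z_t)/n}$. Since $\sum_sD_s\gamma_s\le aw$, formula \eqref{eq:path} gives
\[
V_t(Z_t)\ge nx(1)-aw-\Xi,\qquad\text{where }\Xi=\max_s|\mathcal M_s|+2Q+O(1).
\]
By Doob's inequality, $\E[\Xi^2]=O(n)$. Also $V_t(Z_t)\ge0$, because $f(0)>0$ keeps the solutions of $x'=f(x)$ nonnegative. Since $e^{-az}$ is $a$-Lipschitz on $[0,\infty)$, it follows that $\chi_t\le\lambda/y(1)+a(aw+\Xi)/n$. Therefore
\[
\sum_{t<n}D_t\gamma_t\le\mu w+\frac{a^2w(aw+\Xi)}{n}\le\mu w+O\Big(\frac{w^2+\Xi^2}{n}\Big).
\]
Take expectations and apply Proposition \ref{prop:id}(a).

(b) If $\rho\ge\lambda/y(1)$, call an L node \emph{selected} when $k_v=0$, and put $b=\lambda/y(1)$. Otherwise call it selected when $k_v\ge2$, and put $b=\lambda h(y(1))$. Let $T=\lceil\sqrt{2nw_0/b}\,\rceil$, so that $T=o(n)$.

Use the holding policy with $d_v=n$ for selected nodes $v>n-T$, and $d_v=v$ for all other L nodes. Its delay is at most $T$. With $S=T$ in Section \ref{sec:HL}, we have $\Delta=O(\log n+T^2/n)=O(w_0)$.

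Let $C_t$ be the number of selected nodes in $(n-T,t]$. For $t<n$ all these nodes are in the pool, and every other L node in the pool is released. So $C_t\le W_t\le C_t+Y^*$. By Lemma \ref{lem:local}(b), uniformly for $n-T<t<n$,
\[
\E C_t=(t-n+T)(b+o(1))+O(w_0).
\]
Hence both $\frac1n\sum_{t<n}\E C_t$ and $\E w$ equal $(1+o(1))w_0$. Since $w\le T^2/n+Y^*$, we also have $\E[w^2]=O(w_0^2)=o(nw_0)$.

As $\tau\to1$, we have $\rho g(\tau)y(\tau)\to\rho$ and $\lambda g(\tau)\to\lambda/y(1)$. So Lemma \ref{lem:local}(a) gives, for $n-T<t<n$,
\[
\E[D_t\gamma_t]\ge(\mu-o(1))\,\E C_t/n-O(w_0/n).
\]
The other terms of $\Sigma$ are nonnegative. By Proposition \ref{prop:id}(c), the gain is at least $(1-o(1))\mu w_0$. Part (a) gives the matching upper bound.
\end{proof}

\section{Missing proofs of Section \ref{sec:dense}}\label{app:dense}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dense}(c)}]
Since $0\le A_t\le2S$, both $r^{\E A_t}$ and $\E r^{A_t}$ equal $1-\theta\E A_t+O(q^2S^2)$. The two bounds of Lemma \ref{lem:two} therefore give
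\[
e^{\theta\E Z_n}=y_n-2q\theta\sum_{t<n}r^{n-1-t}\,\E A_t+O(q+q^2S^2).
\]
The left side and $y_n$ are both at least $1$, and they differ by $O(qS)$. Taking logarithms and comparing with the online scenario, we find that the gain is
\begin{equation}\label{eq:homgain}
\frac{2q}{y_n}\sum_{t<n}r^{n-1-t}\,\E A_t+O(1+qS^2).
\end{equation}

Next we show that $Z_m$ is concentrated. Put $u=\theta Z_m-\ln y_m$. By \eqref{eq:both}, $\E e^u\le1/r$ and $\E u\ge-(2S+1)\theta$. Hence $\E[e^u-1-u]=O(qS)$. Since $e^u-1-u\ge\frac13\min\{u^2,|u|\}$, we obtain $\E|u|=O(\sqrt{qS})$. Note also that $q\E Z_m\le2$.

Fix $t$, and let $j=t\bmod S$ and $m=t-j$. The pool consists of $Z_m$ pairwise non-adjacent old nodes and $j$ new nodes. Call a new node \emph{bad} if it has a new neighbor or shares an old neighbor with another new node. This has probability at most $jq+jq^2\E Z_m\le3qS$.

A new node that is not bad is the center of a star component. That component contributes $1$ to $A_t$ if it has at least two leaves, and $0$ otherwise. The other components contribute at most twice the number of bad nodes, since those nodes cover their edges. Approximating the binomial number of old neighbors by a Poisson variable gives
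\[
\E A_t=j\,h(y_m)+O\big(S\,\E|u|+qS^2\big)=(t\bmod S)\,h(y_t)+O(S\sqrt{qS}).
\]

Insert this in \eqref{eq:homgain}. Within a chunk, $r^{n-1-t}h(y_t)$ varies by $O(qS\,r^{n-t})$. So we may replace $(t\bmod S)$ by its average $(S-1)/2$, at a cost of $O(qS^2)$. Finally, $y_t=2-e^{-\theta t}$ gives
\[
\frac q{y_n}\sum_{t<n}r^{n-1-t}h(y_t)=\kappa^*(n\theta)+O(q),
\]
which completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dense}(b)}]
The function $\kappa^*$ is bounded away from $0$ on $[d_*,\infty)$. So part (c) proves the claim when $qS\le\epsilon$, for a small constant $\epsilon\in(0,1]$.

Suppose that $qS>\epsilon$, and put $T=\lfloor\epsilon/q\rfloor\le S$. By \eqref{eq:both} the gain is at least $-2$, so we may assume that $T\ge6$. Consider the policy that follows $CM(S)$ through period $n-S$, matches online through period $m=n-T$, and then waits and removes a maximum matching in period $n$. It is lossless. It matches no more nodes than $CM(S)$, whose last run is a maximum matching on the same nodes. So it suffices to bound the gain of this policy from below.

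Let $t=m+j$ with $T/2\le j<T$. Each component of the pool that is a path on three of the last $j$ nodes contributes $1$ to $A_t$. By Jensen's inequality and $q\E Z_m\le2$,
\[
\E A_t\ge3\binom j3q^2\,\E r^{3(Z_m+j)}\ge c_1/q.
\]
Here and below, $c_1,c_2,c_3$ are positive constants that depend only on $\epsilon$. The last $j$ nodes cover all edges of the pool, so $\theta A_t\le4\epsilon\le4$. Hence
\[
1-\E r^{A_t}\ge\theta\E A_t/5\ge c_2.
\]

There are at least $T/3\ge\epsilon/(6q)$ such periods $t$, and each has weight $r^{n-1-t}\ge1/4$ in \eqref{eq:up}. Therefore $\E e^{\theta Z_n}\le y_n/r-c_3$. Since $y_n/r\le4$,
\[
\E Z_n\le\theta^{-1}\ln y_n+1-\frac{c_3}{4\theta}.
\]
The online scenario leaves at least $\theta^{-1}\ln y_n-1$ nodes unmatched in expectation. So the gain is at least $c_3/(8q)-2$.
\end{proof}

\end{document}
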